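\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title[Sharp gradient potential estimates]{Sharp gradient potential estimates for linearized Monge--Amp\`ere equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35J96, 35J70, 31C45}
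\keywords{Linearized Monge--Amp\`ere equation, Riesz potential, measure data, Lipschitz estimate}

\begin{document}

\begin{abstract}
We bound the gradient of solutions to the linearized Monge--Amp\`ere equation with measure data by a linear Riesz potential with optimal kernel, assuming only that the Hessian determinant lies between two positive constants. In the plane the constant is universal. In higher dimensions it is exponential in the number of scales at which the determinant oscillates, and this number is exponentially integrable. The dependence is necessary: the interior Lipschitz estimate fails in every dimension $n\ge3$. We also characterize the moduli of continuity of the determinant that allow estimates at the natural scale and at the critical Sobolev exponent. This answers two questions of Cui.
\end{abstract}

\maketitle

\section{Introduction}

We study pointwise bounds for the gradient of solutions to
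\begin{equation}\label{eq:LMA}
Lu:=\Phi^{ij}D_{ij}u=\mu\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain, $\mu$ is a signed Radon measure, and $\Phi=\cof D^2\phi$ for a convex function $\phi$ with
\begin{equation}\label{eq:det}
0<\lambda\le g:=\det D^2\phi\le\Lambda\quad\text{in }\Omega .
\end{equation}
As in \cite{Cu}, $\phi$ is smooth, but the constants do not depend on its smoothness. Since $\Phi$ is divergence free, $L$ is formally self-adjoint. A solution is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ satisfying \eqref{eq:LMA} in distributions. Constants depending only on $n,\lambda,\Lambda$ are called \emph{universal}. The sections of $\phi$ are
\[
S(x,t):=\{y\in\Omega:\phi(y)<\phi(x)+D\phi(x)\cdot(y-x)+t\}.
\]

The operator $L$ occurs in the affine maximal surface equation, Abreu's equation and the semigeostrophic system; see \cite{Le2}. Although \eqref{eq:det} does not control its ellipticity, Caffarelli and Guti\'errez \cite{CG} showed that it implies a Harnack inequality on sections. Under the same assumption, potential and H\"older estimates for $u$ itself were obtained in \cite{CWZ,GL}, and integral bounds for the gradient of the Green function in \cite{Le1,CGLWZ}.

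Pointwise gradient bounds have needed more. Interior $C^{1,\alpha}$ estimates were proved by Guti\'errez and Nguyen \cite{GN} for continuous $g$, and by Tang and Zhang \cite{TZ} under a VMO-type condition. Le and Nguyen \cite{LN} treated continuous $g$ and data in $L^q$, $q>n/2$. In the plane, following a Liouville theorem of Savin \cite{Sav}, Wang and Zhou \cite{WZ} recently proved the $C^{1,\alpha}$ estimate for $Lu=0$ under \eqref{eq:det} alone.

Our starting point is the gradient potential estimate of Cui \cite{Cu}. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Consider the conditions
\begin{equation}\label{eq:class}
B_1\subset\Omega\subset B_n,\quad \phi\in C(\overline\Omega),\quad \phi|_{\partial\Omega}=0,\quad |g(y)-g(z)|\le M\omega(|y-z|),
\end{equation}
and let $\Omega_d:=\{x\in\Omega:\dist(x,\partial\Omega)>d\}$. We say that an estimate \emph{holds for the modulus $\omega$} if, for all $\lambda,\Lambda,M,d$, it is valid under \eqref{eq:det} and \eqref{eq:class} at all Lebesgue points $x\in\Omega_d$ of $Du$ and all heights $h\le h_*$. Here $h_*$ and the constants may depend only on $n,\lambda,\Lambda,M,d,\omega$ and the exponents involved.

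Let $\mu=f\dd x$, $\frac n2<q\le n$, $n<p<\frac{nq}{n-q}$, $\frac12<\alpha<1$ and $0<\theta<1$. Then \cite[Theorem 1.1]{Cu} states that
\begin{equation}\label{eq:cui}
|Du(x)|\le C\fint_{S(x,h)}|Du|+C\Big(\fint_{S(x,h^\theta)}|Du|^p\Big)^{1/p}+C\,\I^{f,\alpha}_{\phi,q}(x,ch^\theta)
\end{equation}
holds for every modulus, where
\[
\I^{f,\alpha}_{\phi,q}(x,h):=\int_0^h\Big(\frac ht\Big)^{\alpha-\frac12}\Big(\fint_{S(x,t)}|f|^q\Big)^{1/q}\frac{\dd t}{\sqrt t}.
\]
Cui asks \cite[Question 1.7]{Cu} whether one can take $\theta=1$, and whether the critical Lorentz estimate
\begin{equation}\label{eq:lorentz}
\|Du\|_{L^{\frac{ns}{n-s},\gamma}(\Omega_d)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^{s,\gamma}(\Omega)}\big),\qquad \tfrac n2<s<n,\quad 0<\gamma\le\infty,
\end{equation}
is true.

We work instead with the potential
\[
\I^\mu_\phi(x,h):=\int_0^h\frac{|\mu|(S(x,t))}{|S(x,t)|}\,\frac{\dd t}{r(x,t)},\qquad r(x,t):=\dist(x,\partial S(x,t)).
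\]
It is linear in $|\mu|$, and for $\phi=|x|^2/2$ it is a multiple of the truncated Riesz potential of order one. In place of a continuity assumption, we count the scales at which $g$ is far from constant in a weak sense. For a section $S$, let $\mathcal T(S)$ be the set of $\zeta\in C^1_c(S)$ such that $\int\zeta=0$ and $|D\zeta(y)\cdot(z-z')|\le1$ for all $y,z,z'\in S$. These functions satisfy $|\zeta|\le 1$. Writing $(g)_S=\fint_Sg$, set
\begin{equation}\label{eq:beta}
\beta(x,t):=\sup_{\zeta\in\mathcal T(S(x,t))}\fint_{S(x,t)}g\zeta\ \le\ \fint_{S(x,t)}|g-(g)_{S(x,t)}|
\end{equation}
and
\[
N(x,h):=\#\{j\in\mathbb Z:\ 2^{-j}\le h,\ \beta(x,2^{-j})>\delta\},
\]
where $\delta>0$ is the universal constant of Lemma \ref{lem:decay}.

\begin{thm}[Gradient potential estimate]\label{thm:main}
Let $n\ge2$ and assume only \eqref{eq:det}. There are universal $C,c,K>0$ with the following properties.
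\begin{enumerate}
\item If $u$ solves \eqref{eq:LMA}, $x$ is a Lebesgue point of $Du$ and $S(x,2h)\Subset\Omega$, then
\begin{equation}\label{eq:main}
|Du(x)|\le C^{1+N(x,h)}\Big(\frac1{r(x,h)}\fint_{S(x,h)}|u-(u)_{S(x,h)}|+\I^\mu_\phi(x,h)\Big).
\end{equation}
\item If $S(x_0,Kh)\Subset\Omega$, then $\displaystyle\fint_{S(x_0,h)}e^{cN(x,h)}\dd x\le2$.
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{eq:beta}, $N(x,h)=0$ if $g$ has mean oscillation at most $\delta$ on the sections $S(x,t)$, $t\le h$. This covers continuous and VMO densities at small heights. Proposition \ref{prop:kernel} shows that the kernel of $\I^\mu_\phi$ is optimal for every $\phi$, at every point and scale.
\end{rem}

The proof also gives \eqref{eq:cui}, and removes the restrictions on $p$ and $q$.

\begin{cor}\label{cor:cui}
Let $0<\theta<1$ and $\frac12<\alpha<1$. Then \eqref{eq:cui} holds for every modulus with $p=q=c=1$. It holds for measure data as well, with $|\mu|(S)/|S|$ in place of $\fint_S|f|$.
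\end{cor}

The exact analogue of the estimate for Poisson's equation would be
\begin{equation}\label{eq:natural}
|Du(x)|\le C\fint_{S(x,h)}|Du|+C\,\I^\mu_\phi(x,h)
\end{equation}
with a universal constant. The next two theorems show that this is true if and only if $n=2$.

\begin{thm}[The planar case]\label{thm:plane}
Let $n=2$, and let $\phi,u,x,h$ be as in Theorem \ref{thm:main}(1). Then \eqref{eq:main} holds with $N$ replaced by $0$, and \eqref{eq:natural} holds with a universal constant. More precisely, for every unit vector $e$,
\begin{equation}\label{eq:directional}
|D_eu(x)|\le C\fint_{S(x,h)}|D_eu|+C\,\I^\mu_\phi(x,h).
\end{equation}
\end{thm}

\begin{thm}[Failure of the Lipschitz estimate]\label{thm:counter}
Let $n\ge3$. There are convex domains $B_1\subset\Omega_k\subset B_2$, smooth convex $\phi_k$ that vanish on $\partial\Omega_k$ and satisfy \eqref{eq:det} with fixed $\lambda,\Lambda$, uniformly bounded smooth solutions of $\Phi_k^{ij}D_{ij}u_k=0$, and points $x_k\to0$, such that
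\[
\frac{|Du_k(x_k)|}{1+\|Du_k\|_{L^p(\Omega_k)}}\to\infty\quad(1\le p<\infty),\qquad [u_k]_{C^{0,\gamma}(B_{1/2})}\to\infty\quad(\tfrac45<\gamma\le1).
\]
Moreover, $|Du_k(x_k)|\ge c\,e^{cN(x_k,h)}$ for fixed small $c,h>0$. Thus the factor $C^{1+N}$ in \eqref{eq:main} cannot be replaced by a subexponential function of $N$.
\end{thm}

Finally we determine which moduli allow estimates without loss of scale. Put
\[
J(t):=\int_t^1\omega(\rho)\frac{\dd\rho}\rho .
\]

\begin{thm}[Sharp conditions on the modulus]\label{thm:moduli}
Let $\omega$ be a modulus.
\begin{enumerate}
\item Let $n\ge2$, and fix $p,q,\alpha,s,\gamma$ as above. Each of the two estimates, \eqref{eq:cui} with $\theta=1$ and \eqref{eq:lorentz}, holds for $\omega$ if and only if $J$ is bounded, that is, $\omega$ is a Dini modulus.
\item Let $n\ge3$. Then \eqref{eq:natural} holds for $\omega$ if and only if
\begin{equation}\label{eq:loglog}
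J(t)=o\big(\log\log(1/t)\big)\quad\text{as }t\to0.
\end{equation}
When \eqref{eq:loglog} is violated, \eqref{eq:natural} fails even for $\mu=0$ and with any $L^p$ average, $p<\infty$, on the right.
\end{enumerate}
\end{thm}

So both questions of \cite{Cu} have a negative answer for general continuous $g$. As an illustration of (2), a modulus equal to $1/\log\frac1\rho$ near zero does not allow \eqref{eq:natural}, while the non-Dini modulus $1/(\log\frac1\rho\,\log\log\frac1\rho)$ does.

Several ideas in the proofs come from earlier work. Theorem \ref{thm:main}(1) uses the excess iteration of potential theory \cite{Mi,DM,Cu} and the comparison with constant determinant from \cite{GN}. We reach measure data by measuring $u$, rather than $Du$, against affine functions in $L^1$. Part (2) is a Carleson packing and John--Nirenberg argument, and $\beta$ resembles the quantity in Wilson's intrinsic square function \cite{Wi}. In the plane we use the partial Legendre transform as in \cite{Wa,WZ}. The observation that $D_eu$ becomes a quotient of adjoint solutions is due to Wang and Zhou \cite{WZ}. The counterexamples place an exact, compactly supported perturbation inside an anisotropic potential of the type introduced by X.-J. Wang \cite{W}. For general uniformly elliptic nondivergence equations, which lack the cofactor structure, the failure of the Lipschitz estimate is due to Safonov \cite{Saf}.

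Section \ref{sec:pre} contains the tools. Theorem \ref{thm:main} and Corollary \ref{cor:cui} are proved in Section \ref{sec:main}. Section \ref{sec:natural} treats Theorem \ref{thm:plane} and the sufficiency in Theorem \ref{thm:moduli}, and Section \ref{sec:counter} gives the counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{Geometry of sections}
The following consequences of \eqref{eq:det} are standard; see \cite[Chapter 3]{Gu} and \cite[Chapter 5]{Le2}.

\begin{lem}\label{lem:sections}
There are universal $c,C>0$, $K_0\ge2$ and $\nu\in(0,1)$ such that, whenever $S(x,2t)\Subset\Omega$:
\begin{enumerate}
\item $ct^{n/2}\le|S(x,t)|\le Ct^{n/2}$;
\item $B_1\subset A(S(x,t)-x)\subset B_C$ for some linear map $A$;
\item $\sigma(S(x,t)-x)\subset S(x,\sigma t)-x\subset C\sigma^\nu(S(x,t)-x)$ for $0<\sigma\le1$;
\item if $y\in S(x,t)$, then $S(y,t/K_0)\subset S(x,2t)$ and $S(x,t)\subset S(y,K_0t)$;
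\item if $s\le t$ and $S(y,s)$ meets $S(x,t)$, then $S(y,s)\subset S(x,K_0t)$, provided that $S(x,K_0t)$ and $S(y,K_0t)$ are compactly contained in $\Omega$.
\end{enumerate}
\end{lem}

When the center is fixed, we take it to be $0$ and subtract the tangent plane from $\phi$. We then write
\[
S_t=\{\phi<t\},\qquad r(t)=r(0,t),\qquad m(t):=\frac{t\,|\mu|(S_t)}{r(t)\,|S_t|},
\]
and consider only heights with $S_{2t}\Subset\Omega$. Since $r(2t)\le2r(t)$,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}m(t_j)\le C\,\I^\mu_\phi(0,h)\qquad\text{if }t_0\le h/2\text{ and }t_{j+1}\le t_j/2 .
\end{equation}

To \emph{normalize} $S_t$ is to replace $\phi$ and $u$ by $t^{-1}\phi\circ A^{-1}$ and $u\circ A^{-1}$. The section becomes $S_1$, with $B_1\subset S_1\subset B_C$. The density is multiplied by a constant with universal upper and lower bounds, and the new datum has mass comparable to $r(t)m(t)$ in $S_1$. We have $1/r(t)\le\|A\|\le C/r(t)$, so a gradient bound gains the factor $C/r(t)$ on returning to the original variables. In a normalized section, Aleksandrov's maximum principle gives $\dist(S_{1/2},\partial S_1)\ge c$, and hence $|D\phi|\le C$ in $S_{1/2}$.

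A \emph{bump} for $S_t$ is a function $\eta\in C_c^\infty(S_t)$ with $\int\eta=1$, $0\le\eta\le C/|S_t|$ and $|D\eta|\le C/(r(t)|S_t|)$. Bumps exist by normalization, and integration by parts gives
\begin{equation}\label{eq:bump}
\Big|\int\eta\,Dw\Big|\le\frac C{r(t)}\fint_{S_t}|w|\qquad\text{for }w\in W^{1,1}_{\rm loc}(S_t).
\end{equation}

\subsection{Homogeneous equations}
We quote three interior estimates.

\begin{lem}\label{lem:known}
Let $S_1$ be normalized and let $Lv=0$ in $S_1$.
\begin{enumerate}
\item {\rm(\cite{CG}; for this form see \cite[Section 2.3]{CWZ})} With universal $C$ and $\gamma_0>0$,
\[
\sup_{S_{1/2}}|v|+[v]_{C^{0,\gamma_0}(S_{1/4})}\le C\fint_{S_1}|v| .
\]
\item {\rm(\cite{GN})} $\|v\|_{C^{1,\gamma_1}(S_{1/4})}\le C\sup_{S_{1/2}}|v|$ for a fixed $\gamma_1>0$, where $C$ depends also on the modulus of continuity of $g$.
\item {\rm(Pogorelov's estimate and higher regularity; see \cite{Gu,Le2})} Let $B_{1/2}\subset U\subset B_C$ be convex. Let $w\in C(\overline U)$ be convex and constant on $\partial U$, with $\det D^2w$ equal to a constant in $[c,C]$. Then $w$ is smooth in $U$. At distance at least $\rho$ from $\partial U$, the quantities $(D^2w)^{-1}$ and $D^kw$, $k\ge2$, are bounded in terms of $n,c,C,\rho,k$.
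\end{enumerate}
\end{lem}

Since $L\phi=ng$, we have $\int_{S_t}\Phi D\phi\cdot D\phi=\int_{S_t}(t-\phi)ng$. If $Lv=0$ near $\overline{S_t}$, we may also test with $(t-\phi)^2v$. This gives
\begin{equation}\label{eq:cacc}
\int_{S_t}\Phi D\phi\cdot D\phi\le Ct|S_t|,\qquad \int_{S_{t/2}}\Phi Dv\cdot Dv\le\frac{C|S_t|}t\sup_{S_t}v^2 .
\end{equation}

\subsection{Approximation lemmas}

\begin{lem}\label{lem:compare}
If $u$ solves \eqref{eq:LMA}, there is $v\in C^\infty(S_t)$ with $Lv=0$ and
\[
\frac1{r(t)}\fint_{S_t}|u-v|\le\frac{m(t)}{n\lambda}.
\]
\end{lem}

\begin{proof}
Let $G\ge0$ be the symmetric Green function of $-L$ in the smooth domain $S_t$. The function $t-\phi$ vanishes on $\partial S_t$ and $-L(t-\phi)=ng$. Hence
\[
n\lambda\int_{S_t}G(z,y)\dd z\le t-\phi(y)\le t .
\]
The function $v=u+\int_{S_t}G(\cdot,y)\dd\mu(y)$ solves $Lv=0$ in distributions, so it is smooth. The bound follows from Fubini's theorem.
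\end{proof}

\begin{lem}\label{lem:cof}
Let $\psi_0,\psi_1$ be smooth convex functions in a convex domain $U$ with $|\psi_i|\le M_0$, and let $U'\Subset U$. Then $\int_{U'}|\cof D^2\psi_i|\le C$, and for $\chi\in C^1_c(U')$,
\[
\Big|\int\chi\,(\cof D^2\psi_1-\cof D^2\psi_0)\Big|\le C\|\psi_1-\psi_0\|_{L^\infty(U)}^{1/2}\|\chi\|_{C^1}.
\]
Here $C$ depends only on $n$, $M_0$, $\diam U$ and $\dist(U',\partial U)$.
\end{lem}

\begin{proof}
For convex $F$ we have $\operatorname{tr}\cof D^2F\le\det(D^2F+I)$. The integral of the right side over $U'$ is the volume of the image of $U'$ under $y\mapsto DF(y)+y$. This proves the first claim.

Let $\varepsilon=\|\psi_1-\psi_0\|_\infty$ and $F_s=(1-s)\psi_0+s\psi_1+\frac12(e\cdot y)^2$, where $|e|\le1$. For smooth $\chi$,
\[
\Big|\frac{\mathrm d}{\mathrm ds}\int\chi\det D^2F_s\Big|=\Big|\int(\psi_1-\psi_0)(\cof D^2F_s)^{ij}D_{ij}\chi\Big|\le C\varepsilon\|\chi\|_{C^2}.
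\]
Integrate in $s$, subtract the case $e=0$, and use $\det(H+e\otimes e)-\det H=(\cof H)e\cdot e$. The integral in the statement is therefore at most $C\varepsilon\|\chi\|_{C^2}$. By the first claim it is also at most $C\|\chi\|_{C^0}$. Mollifying $\chi$ at scale $\sqrt\varepsilon$ completes the proof.
\end{proof}

The proof of the next lemma follows Jian and Wang \cite{JW}.

\begin{lem}\label{lem:shape}
Assume \eqref{eq:det} and \eqref{eq:class}. There are $h_*,C>0$, depending only on $n,\lambda,\Lambda,M,d,\omega$, such that for $x\in\Omega_d$ and $t\le h_*$ we have $S(x,2t)\Subset\Omega$, $N(x,t)=0$,
\begin{equation}\label{eq:osc}
\omega_t:=\osc_{S(x,t)}g\le C\omega(t^\nu),
\end{equation}
and
\[
B(x,\sqrt t/\Gamma(t))\subset S(x,t)\subset B(x,\Gamma(t)\sqrt t),\qquad \Gamma(t):=Ce^{CJ(t)}.
\]
In particular, $\Gamma(t)\le C_\varepsilon t^{-\varepsilon}$ for every $\varepsilon>0$.
\end{lem}

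\begin{proof}
Caffarelli's strict convexity theorem (see \cite[Chapter 5]{Le2}) gives $h_*$ with $S(x,2h_*)\Subset\Omega$. By Lemma \ref{lem:sections}, $r(x,h_*)\ge c$ and $\diam S(x,t)\le Ct^\nu$. This proves \eqref{eq:osc}, and $N=0$ after decreasing $h_*$.

Take $x=0$. Let $w_t$ be the convex solution of $\det D^2w_t=g(0)$ in $S_t$ with $w_t=t$ on $\partial S_t$. Comparison with multiples of $\phi-t$ gives
\begin{equation}\label{eq:wt}
|\phi-w_t|\le Ct\,\omega_t\quad\text{in }S_t .
\end{equation}
Put $H_t=D^2w_t(0)$. By Lemma \ref{lem:known}(3), $S_t$ lies between two universal dilates of $\{y:H_ty\cdot y<t\}$.

Normalize $S_t$. In $B_{1/4}$, the rescaled $w_t-w_{t/2}$ is bounded by $C\omega_t$. By Lemma \ref{lem:known}(3), it solves there a homogeneous, uniformly elliptic linear equation with uniformly smooth coefficients. Its Hessian at $0$ is thus $O(\omega_t)$. In affine invariant form,
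\[
(1+C\omega_t)^{-1}H_t\le H_{t/2}\le(1+C\omega_t)H_t .
\]
Iterate from $h_*$ down to $t$. The oscillations that occur have sum at most $C+CJ(t^\nu)\le C+CJ(t)$, which gives the inclusions. The last claim holds because $J(t)=o(\log(1/t))$.
\end{proof}

Under the hypotheses of this lemma, Poincar\'e's inequality on convex sets gives
\begin{equation}\label{eq:poincare}
\frac1{r(t)}\fint_{S_t}|u-(u)_{S_t}|\le C\,\Gamma(t)^2\fint_{S_t}|Du| .
\end{equation}

\section{The gradient potential estimates}\label{sec:main}

We begin with a decay estimate at the scales where $\beta$ is small.

\begin{lem}\label{lem:decay}
There are universal $\delta>0$ and $\sigma\in\{2^{-k}:k\ge1\}$ with the following property. If $\beta(0,t)\le\delta$ and $v\in L^1(S_t)$ solves $Lv=0$, then for some affine function $\ell$,
\[
\frac1{r(\sigma t)}\sup_{S_{\sigma t}}|v-\ell|\le\frac1{2r(t)}\fint_{S_t}|v| .
\]
\end{lem}

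\begin{proof}
We claim that there is a universal $C_0$ such that, for each $\sigma\le\frac1{16}$ and $\delta$ small depending on $\sigma$,
\begin{equation}\label{eq:claim}
\inf_{\ell\text{ affine}}\ \sup_{S_{\sigma t}}|v-\ell|\le C_0\sigma\fint_{S_t}|v|,\qquad S_{\sigma t}\supset C_0^{-1}\sqrt\sigma\,S_t .
\end{equation}
The inclusion gives $r(\sigma t)\ge C_0^{-1}\sqrt\sigma\,r(t)$. The lemma then follows by choosing $C_0^2\sqrt\sigma\le\frac12$.

The claim is affine invariant. Suppose that it fails for normalized potentials $\phi_k$ with $\beta_k(0,1)\to0$ and solutions $v_k$ with $\fint_{S_1}|v_k|=1$. Along a subsequence, the sections $\{\phi_k<1\}$ converge to a convex domain $U$ with $B_1\subset U\subset B_C$, and $\phi_k\to w$ locally uniformly in $U$. Here $w\ge0=w(0)$, and $w=1$ on $\partial U$ by Aleksandrov's maximum principle. We may assume that the densities converge weakly-$*$ to some $g_\infty$. Since $\beta_k(0,1)\to0$, we have $\int g_\infty\zeta=0$ for all $\zeta\in C_c^\infty(U)$ of mean zero. Thus $\det D^2w=g_\infty$ is constant. By Lemma \ref{lem:known}(3), $w$ is smooth, and
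\[
c|y|^2\le w(y)\le C|y|^2\quad\text{in }\{w\le\tfrac12\}.
\]

By Lemma \ref{lem:known}(1), a subsequence of $v_k$ converges locally uniformly in $\{w<\frac14\}$ to a function $v$ with $|v|\le C$. By Lemma \ref{lem:cof}, $\Phi_k\to W:=\cof D^2w$ weakly as measures on compact subsets of $U$. We can therefore pass to the limit in $\int v_k\Phi_k^{ij}D_{ij}\zeta=0$ and obtain $W^{ij}D_{ij}v=0$ in distributions. Interior estimates give an affine $\ell$ with $|v-\ell|\le C|y|^2$ in $\{w\le\frac18\}$. For large $k$,
\[
\{w\le\sigma/2\}\subset\{\phi_k<\sigma\}\subset\{w\le2\sigma\}.
\]
So \eqref{eq:claim} holds for large $k$ if $C_0$ exceeds a universal constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $x=0$ and $N=N(0,h)$, and assume $\I^\mu_\phi(0,h)<\infty$. Let $t_0$ be the power of $2$ in $(h/4,h/2]$, and set
\[
t_j=\sigma^jt_0,\qquad \cE_j:=\min_{\ell\text{ affine}}\frac1{r(t_j)}\fint_{S_{t_j}}|u-\ell| .
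\]
Let $\ell_j$ be a minimizer. If $\beta(0,t_j)\le\delta$, take $v$ from Lemma \ref{lem:compare} in $S_{t_j}$ and apply Lemma \ref{lem:decay} to $v-\ell_j$. This yields
\[
\cE_{j+1}\le\tfrac12\cE_j+Cm(t_j).
\]
There are at most $N$ other indices. For these we use $\cE_{j+1}\le C\cE_j$, which follows from Lemma \ref{lem:sections}(1) and (3). Therefore
\begin{equation}\label{eq:iter}
\cE_j\le C^{1+N}\Big(2^{-j}\cE_0+\sum_{i<j}2^{i-j}m(t_i)\Big).
\end{equation}
By \eqref{eq:sum}, $\sum_j\cE_j\le C^{1+N}(\cE_0+\I^\mu_\phi(0,h))$. This is finite, since $N<\infty$ for smooth $\phi$.

Let $\eta_j$ be a bump for $S_{t_j}$. Applying \eqref{eq:bump} to $u-\ell_j$ and to $\ell_{j+1}-\ell_j$, we get
\begin{equation}\label{eq:slopes}
\Big|D\ell_j-\int\eta_jDu\Big|+|D\ell_{j+1}-D\ell_j|\le C\cE_j .
\end{equation}
Since $D^2\phi(0)>0$, the ratio $\diam S_t/r(t)$ stays bounded as $t\to0$. Hence $\int\eta_jDu\to Du(0)$ at the Lebesgue point $0$, and so
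\begin{equation}\label{eq:tail}
|Du(0)-D\ell_j|\le C\sum_{i\ge j}\cE_i .
\end{equation}
Take $j=0$. By \eqref{eq:bump}, $|D\ell_0|+\cE_0\le Cr(h)^{-1}\fint_{S_h}|u-(u)_{S_h}|$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $Q_0=S(x_0,h)$ and $K=4K_0^2$. Then $S(y,2K_0h)\Subset\Omega$ for all $y\in Q_0$. For dyadic $t\le h$ let $X_t=\{x\in Q_0:\beta(x,t)>\delta\}$. This set is open, because sections vary continuously with their centers. Choose a maximal disjoint family of sections $S(z,t/K_0)$ with $z\in X_t$, and let $\cF_t$ be the family of the corresponding sections $S(z,t)$. By Lemma \ref{lem:sections}(5), $\cF_t$ covers $X_t$. Thus
\[
N(\cdot,h)\le\sum_{Q\in\cF}\mathbf 1_Q\quad\text{in }Q_0,\qquad \cF:=\bigcup_t\cF_t .
\]

For $S=S(y,t)$ with $y\in Q_0$ and $t\le h$, let $\cF(S)$ consist of the members of $\cF$ that meet $S$ and have height at most $t$. They lie in $S(y,K_0t)$. By the disjointness above, those of any one height have total volume at most $C|S|$. We claim that, even when all heights are counted,
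\begin{equation}\label{eq:packing}
\sum_{Q\in\cF(S)}|Q|\le C|S| .
\end{equation}

For $Q\in\cF$ choose $\zeta_Q\in\mathcal T(Q)$ with $\int g\zeta_Q\ge\delta|Q|$. Suppose that $Q=S(z,t)$ meets $Q'=S(z',2^{-k}t)$, where $k\ge0$. Then $S(z',t)\subset S(z,K_0t)\subset z+K_0(Q-z)$. By Lemma \ref{lem:sections}(3), $Q'-Q'\subset C2^{-k\nu}(Q-Q)$, and so $\osc_{Q'}\zeta_Q\le C2^{-k\nu}$. Since $\zeta_{Q'}$ has mean zero,
\[
\Big|\int\zeta_Q\zeta_{Q'}\Big|\le C2^{-k\nu}|Q'| .
\]
Now let $Z=\sum\zeta_Q$ and $V=\sum|Q|$, where $Q$ runs over a finite subfamily of $\cF(S)$. Summing the last inequality over $Q'$, $k$ and $Q$, in that order, gives $\|Z\|_{L^2}^2\le CV$. Therefore
\[
\delta V\le\int gZ\le C|S|^{1/2}V^{1/2},
\]
which proves \eqref{eq:packing}.

Finally, expand $(\sum\mathbf 1_Q)^k$ and order each $k$-tuple by decreasing height. Applying \eqref{eq:packing} $k$ times, we find
\[
\int_{Q_0}N(x,h)^k\dd x\le k!\sum_{Q_1\in\cF(Q_0)}\cdots\sum_{Q_k\in\cF(Q_{k-1})}|Q_k|\le k!\,C^k|Q_0| .
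\]
The assertion follows with $c=1/(2C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cui}]
Run the iteration in the proof of Theorem \ref{thm:main}(1) from the height $H=h^\theta$. For small $h$ we have $N=0$ by Lemma \ref{lem:shape}. Define $\kappa$ by $\sigma^\kappa=\frac12$, and let $j$ be the first index with $t_j\le h$. From \eqref{eq:iter}--\eqref{eq:tail},
\[
|Du(0)|\le C\fint_{S_h}|Du|+C\Big(\frac hH\Big)^\kappa\cE_0+C\int_0^H\min\Big\{1,\Big(\frac ht\Big)^\kappa\Big\}\frac{|\mu|(S_t)}{|S_t|}\frac{\dd t}{r(t)} .
\]
Use Lemma \ref{lem:shape} with $\varepsilon=\frac12(1-\theta)\min\{\kappa,\alpha-\frac12\}$. By \eqref{eq:poincare}, $\cE_0\le Ch^{-2\varepsilon}\fint_{S_H}|Du|$, and $h^{-2\varepsilon}\le(H/h)^\kappa$. In the integral we have $1/r(t)\le Ct^{-1/2-\varepsilon}$, so it remains to check that
\[
\min\{1,(h/t)^\kappa\}\,t^{-\varepsilon}\le(H/t)^{\alpha-\frac12}\qquad(0<t\le H).
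\]
For $t\le h$ this follows from $H/t\ge t^{\theta-1}$. For $h\le t\le H$ it follows from
\[
t^{-\varepsilon}\le(H/h)^{\min\{\kappa,\alpha-\frac12\}}\le(H/t)^{\alpha-\frac12}(t/h)^\kappa .\qedhere
\]
\end{proof}

In $\I^\mu_\phi(0,h)$, a unit mass at height $t\le h/2$ has weight comparable to $t/(r(t)|S_t|)$. The next result shows that this weight cannot be lowered.

\begin{prop}\label{prop:kernel}
Assume \eqref{eq:det}, $S_{2h}\Subset\Omega$ and $0<t\le h$. There is $u\in C_c^\infty(S_t)$ such that $\mu=Lu$ vanishes in $S_{t/4}$ and
\[
|Du(0)|=1,\qquad |\mu|(\Omega)\le\frac{Cr(t)|S_t|}t,\qquad \I^\mu_\phi(0,h)\le C,\qquad \frac1{r(h)}\fint_{S_h}|u|\le C\Big(\frac th\Big)^{n/2}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:sections}(2) there is a linear function $\ell$ with $|D\ell|=1$ and $|\ell|\le Cr(t)$ in $S_t$. Let $u=\chi(\phi/t)\ell$, where $\chi$ is smooth, $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Then
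\[
Lu=t^{-1}ng\chi'\ell+t^{-2}\chi''\ell\,\Phi D\phi\cdot D\phi+2t^{-1}\chi'\,\Phi D\phi\cdot D\ell .
\]
The mass bound follows from \eqref{eq:cacc} with $v=\ell$ and the Cauchy--Schwarz inequality. For $t/4\le s\le h$, Lemma \ref{lem:sections} gives $r(s)|S_s|\ge c(s/t)^{n/2+\nu}r(t)|S_t|$. This bounds the potential, because $n/2+\nu>1$. The other claims are immediate.
\end{proof}

\section{Estimates at the natural scale}\label{sec:natural}

\subsection{The planar case}
The key step is a mean value inequality for each directional derivative. It belongs to the theory of normalized adjoint solutions \cite{Ba,Es}, and we give a short direct proof. The second inequality below also follows from \cite{WZ} and Lemma \ref{lem:known}(1).

\begin{lem}\label{lem:mean}
Let $n=2$ and $Lv=0$ in $S_t$. Then, for every vector $e$,
\[
|D_ev(0)|\le C\fint_{S_{t/4}}|D_ev|,\qquad |Dv(0)|\le\frac C{r(t)}\fint_{S_t}|v| .
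\]
\end{lem}

\begin{proof}
Normalize $S_t$ and rotate, so that we may take $e=e_1$. For $y\in S_{1/2}$ and $s\le c$, the section $S(y,s)$ is comparable to an ellipse centered at $y$. It has area at least $cs$ and diameter at most $Cs^\nu$. Hence
\begin{equation}\label{eq:inradius}
r(y,s)\ge cs^{1-\nu}.
\end{equation}

The map $z=\mathcal P(y):=(\phi_1(y),y_2)$ is a diffeomorphism of $S_1$ onto its image, with $\mathrm dz=\phi_{11}\dd y$. If $y\in\partial S_{1/4}$ and $|y_2|<1$, then by convexity
\[
\tfrac14\le\phi(0,y_2)+y_1\phi_1(y)\le|y_2|+C|\phi_1(y)| .
\]
So $\mathcal P(S_{1/4})\supset\overline{B_R}$ for a universal $R$. By \eqref{eq:inradius} and convexity, $|D\phi|\le Cs^\nu$ in $B_{cs^{1-\nu}}$. Therefore $|\mathcal P^{-1}(B_{R/2})|\ge c$.

Regard $g$ and $\phi_{11}$ as functions of $z$. For any function $v$ and $V=v\circ\mathcal P^{-1}$, the chain rule gives
\[
\Phi Dv\cdot Dv\dd y=(gV_1^2+V_2^2)\dd z .
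\]
Thus $Lv=0$ becomes $(gV_1)_1+V_{22}=0$. Differentiating in $z_1$ shows that $V_1=v_1/\phi_{11}$ solves $\mathcal A^*V_1=0$, where $\mathcal A=gD_{11}+D_{22}$. The choice $v=y_1$ shows that $W=1/\phi_{11}>0$ solves the same adjoint equation.

Let $G$ solve $\mathcal AG=-a\delta_0$ in $B_R$ with zero boundary values, where $a>0$ is chosen so that $\min_{\partial B_{R/2}}G=1$. The operator $\mathcal A$ is uniformly elliptic. Harnack's inequality and the planar gradient estimate \cite[Corollary 9.25 and Theorem 12.4]{GT}, which need no continuity of the coefficients, give $G+|DG|\le C$ in $B_{3R/4}\setminus B_{R/2}$. Take $\chi\in C_c^\infty(B_{3R/4})$ with $\chi=1$ in $B_{R/2}$. Then $\mathcal A(\chi G)=-a\delta_0+F$ with $|F|\le C$. Pairing with $V_1$, we obtain
\[
a|V_1(0)|\le C\int_{B_R}|V_1|\dd z\le C\int_{S_{1/4}}|v_1|\dd y .
\]
Next, $\Psi=G+|z|^2/(4R^2)-\frac12$ is positive in $B_{R/2}$ and negative near $\partial B_R$. By Kato's inequality, $\mathcal A\Psi^+\ge-a\delta_0+c\mathbf 1_{B_{R/2}}$. Pairing with $W$, we obtain
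\[
aW(0)\ge c\int_{B_{R/2}}W\dd z=c\,|\mathcal P^{-1}(B_{R/2})|\ge c .
\]
Since $v_1(0)=V_1(0)/W(0)$, the first inequality follows.

For the second, use $|Dv|^2\le C\Delta\phi\;\Phi Dv\cdot Dv$ and $\int_{S_{1/4}}\Delta\phi\le C$. With \eqref{eq:cacc} and Lemma \ref{lem:known}(1), these give $\int_{S_{1/4}}|Dv|\le C\sup_{S_{1/2}}|v|\le C\fint_{S_1}|v|$. Now apply the first inequality and scale back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $x=0$ and assume $\I^\mu_\phi(0,h)<\infty$. Put $t_j=2^{-j-1}h$, and let $v_j$ be given by Lemma \ref{lem:compare} in $S_{t_j}$. By Lemma \ref{lem:mean},
\[
|Dv_{j+1}(0)-Dv_j(0)|\le Cm(t_j).
\]
Apply the same lemma to $v_j-\ell$, where $\ell$ is the affine function with gradient $Du(0)$ and the same mean as $u$ on $S_{t_j}$. By Poincar\'e's inequality,
\[
|Dv_j(0)-Du(0)|\le Cm(t_j)+C\frac{\diam S_{t_j}}{r(t_j)}\fint_{S_{t_j}}|Du-Du(0)|\to0 .
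\]
Hence, by \eqref{eq:sum},
\begin{equation}\label{eq:telescope}
|Du(0)-Dv_0(0)|\le C\,\I^\mu_\phi(0,h).
\end{equation}
Together with Lemmas \ref{lem:mean} and \ref{lem:compare}, this proves \eqref{eq:main} without $N$.

Now normalize $S_{t_0}$, and apply the estimate just proved to $w=u-v_0$. We have $\int_{S_1}|w|\le C|\mu|(S_1)$. By \eqref{eq:inradius}, for almost every $y\in S_{1/2}$,
\[
|Dw(y)|\le C|\mu|(S_1)+C\int_0^c|\mu|(S(y,s))\,s^{\nu-2}\dd s .
\]
If $z\in S(y,s)$, then $y\in S(z,K_0s)$. So $\int_{S_{1/2}}|\mu|(S(y,s))\dd y\le Cs|\mu|(S_1)$, and therefore $\int_{S_{1/2}}|Dw|\le C|\mu|(S_1)$ (compare \cite{Le1}). In the original variables,
\[
\fint_{S_{t_0/2}}|Du-Dv_0|\le Cm(t_0).
\]
Combining this with \eqref{eq:telescope} and the first inequality of Lemma \ref{lem:mean} for $v_0$ gives \eqref{eq:directional}.
\end{proof}

\subsection{Continuous densities}
In this subsection constants may also depend on $M,d,\omega$ and the exponents.

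\begin{proof}[Proof of sufficiency in Theorem \ref{thm:moduli}(1)]
If $J$ is bounded, then $\Gamma\le C$ and $N=0$ in Lemma \ref{lem:shape}. So \eqref{eq:main} and \eqref{eq:poincare} give \eqref{eq:natural}. Moreover,
\[
\I^\mu_\phi(x,h)\le C\,\I^{f,\alpha}_{\phi,q}(x,h),\qquad \I^\mu_\phi(x,h)\le C\int_\Omega\frac{|f(y)|}{|x-y|^{n-1}}\dd y .
\]
The first bound gives \eqref{eq:cui} with $\theta=1$. The second, inserted in \eqref{eq:main} at $h=h_*$, gives \eqref{eq:lorentz}, because the Riesz potential maps $L^{s,\gamma}$ to $L^{ns/(n-s),\gamma}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:moduli}(2)]
Assume \eqref{eq:loglog}. Let $x=0$, let $t=h/2$ be small, and put $s=(\log(1/t))^{-1/4}$.

\emph{Step 1: $\phi$ is nearly quadratic in $S_t$.} Let $T=t/s\le\sqrt t$. Since $\omega(\rho)\log(1/\rho)\le J(\rho)$, \eqref{eq:osc} and \eqref{eq:loglog} give $\omega_T\le Cs^2$. Normalize $S_T$, and let $w$ be the rescaling of the function $w_T$ in \eqref{eq:wt}. Then $|\phi-w|\le Cs^2$, and in $B_{1/2}$ we have $cI\le D^2w\le CI$ and $|D^3w|\le C$. As $\phi\ge0=\phi(0)$, it follows that $|w(0)|\le Cs^2$ and $|Dw(0)|\le Cs$. Hence
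\[
B_{c\sqrt s}\subset S_s\subset B_{C\sqrt s},\qquad |\phi-P|\le Cs^{3/2}\quad\text{in }S_s,
\]
where $P$ is the second order Taylor polynomial of $w$ at $0$.

Divide the coordinates by $\sqrt s$ and the potential by $s$. Then make a linear change of variables, with universal bounds, so that $D^2P=I$. The original section $S_t$ has become a section $S_1$ with
\[
B_{2\rho_0}\subset S_{1/4}\subset S_1\subset B_C,\qquad |\phi-P|\le C\sqrt s\quad\text{in }S_1,
\]
for a fixed $\rho_0>0$. The map back to the original variables has bounded norm, so the new density has modulus of continuity at most $C\omega$.

\emph{Step 2: an approximate mean value property.} In these coordinates let $Lv=0$ and $\fint_{S_1}|v|=1$. By Lemma \ref{lem:known}(1) and (2), $\|v\|_{C^{1,\gamma_1}(B_{2\rho_0})}\le C$. Let $\xi_\rho$ be a standard radial mollifier supported in $B_\rho$, where $\rho\le\rho_0$. The Newtonian potential of $\xi_\rho-\xi_{\rho_0}$ vanishes outside $B_{\rho_0}$. Differentiating it in a unit direction $e$, we obtain $\zeta\in C_c^\infty(B_{3\rho_0/2})$ with
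\[
\Delta\zeta=D_e(\xi_\rho-\xi_{\rho_0}),\qquad\|\zeta\|_{C^3}\le C\rho^{-n-2}.
\]
Since $\int vL\zeta=0$, Lemma \ref{lem:cof} applied to $\phi$ and $P$ gives
\[
\Big|\int(\xi_\rho-\xi_{\rho_0})D_ev\Big|=\Big|\int v\,D_{ij}\zeta\,(\delta^{ij}-\Phi^{ij})\Big|\le Cs^{1/4}\rho^{-n-2}.
\]
Also $|Dv(0)-\int\xi_\rho Dv|\le C\rho^{\gamma_1}$. Choose $\rho$ to be a small power of $s$ and return to the original variables. We obtain $\gamma_2>0$ and a bump $\eta$ for $S_t$ such that
\begin{equation}\label{eq:approxmean}
\Big|Dv(0)-\int\eta\,Dv\Big|\le\frac{Cs^{\gamma_2}}{r(t)}\fint_{S_t}|v|\qquad\text{whenever }Lv=0\text{ in }S_t .
\end{equation}

\emph{Step 3: conclusion.} Take $v$ from Lemma \ref{lem:compare} in $S_t$. Apply \eqref{eq:main}, at height $t/4$, and \eqref{eq:bump} to $u-v$. This gives
\[
|D(u-v)(0)|+\Big|\int\eta\,D(u-v)\Big|\le C\,\I^\mu_\phi(0,h).
\]
Now apply \eqref{eq:approxmean} to $v-(u)_{S_t}$ and use \eqref{eq:poincare}:
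\[
|Du(0)|\le C\big(1+s^{\gamma_2}\Gamma(t)^2\big)\fint_{S_h}|Du|+C\,\I^\mu_\phi(0,h).
\]
By \eqref{eq:loglog}, $s^{\gamma_2}\Gamma(t)^2\le C(\log(1/t))^{-\gamma_2/4}e^{CJ(t)}$ is bounded.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Potentials with an eccentric quadratic core}
Let $t>0$ be small, and let $b\in C_c^\infty((\log t,-3))$ satisfy
\begin{equation}\label{eq:b}
0\le b\le\tfrac23,\qquad|b'|\le\tfrac1{36}.
\end{equation}
Put
\[
E(\tau)=\exp\int_\tau^\infty b,\qquad a_1=\sqrt{2e^\tau E(\tau)},\qquad a_2=\sqrt{2e^\tau/E(\tau)},\qquad E_0=E(\log t).
\]
We have $(\log a_1)'=\frac{1-b}2$ and $(\log a_2)'=\frac{1+b}2$. So $(\tau,\vartheta)\mapsto(a_1\cos\vartheta,a_2\sin\vartheta)$ is a diffeomorphism of $\R\times\mathbb S^1$ onto $\R^2\setminus\{0\}$. Its Jacobian is $e^\tau\Theta$, where $\Theta=1-b\cos2\vartheta$. Define
\[
\psi(a_1\cos\vartheta,a_2\sin\vartheta)=e^\tau,\qquad\psi(0)=0 .
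\]
Then $\psi=\frac12(x_1^2/E_0+E_0x_2^2)$ in $\{\psi\le t\}$, and $\psi=\frac12(x_1^2+x_2^2)$ in $\{\psi\ge e^{-3}\}$. In particular $\psi$ is smooth.

Differentiating the definition gives $D\psi=X/\Theta$, where $X=(a_2\cos\vartheta,a_1\sin\vartheta)$. Moreover,
\[
X_\tau\wedge X_\vartheta=e^\tau(1+b\cos2\vartheta),\qquad X_\tau\wedge X=e^\tau b\sin2\vartheta,\qquad X\wedge X_\vartheta=2e^\tau .
\]
Dividing $(X/\Theta)_\tau\wedge(X/\Theta)_\vartheta$ by $e^\tau\Theta$, we find
\begin{equation}\label{eq:detpsi}
\det D^2\psi=\frac{1-b^2-b^2\sin^22\vartheta+2b'\cos2\vartheta}{(1-b\cos2\vartheta)^4}.
\end{equation}
By \eqref{eq:b}, the numerator lies in $[\frac1{18},\frac{19}{18}]$, and $\Theta\in[\frac13,\frac53]$. Since $D^2\psi>0$ near $0$, it is positive definite everywhere. Set
\[
\phi_0(x)=\psi(x_1,x_2)+\tfrac12(x_3^2+\dots+x_n^2),\qquad\Omega=\{\phi_0<1\}.
\]
Then $B_1\subset\Omega\subset B_2$, and \eqref{eq:det} holds with absolute constants. The potentials below equal $1$ on $\partial\Omega$; subtracting $1$ gives zero boundary values. Introduce the coordinates
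\[
y=t^{-1/2}\big(E_0^{-1/2}x_1,\ E_0^{1/2}x_2,\ x_3,\dots,x_n\big)
\]
and the core $Q=\{|y|<1\}$. We have $\phi_0=t|y|^2/2$ near $\overline Q$, and $|Q|=|B_1|t^{n/2}$.

\subsection{An exact perturbation}
Let $n\ge3$. The block structure of $D^2\phi_0$ shows that $x_1x_3$ solves the linearized equation for $\phi_0$. We now change both functions inside $Q$, so that the solution depends on the thin direction $x_2$.

Fix $\chi\in C_c^\infty((\frac12,1))$ with $\chi\not\equiv0$. For small $\varepsilon>0$ let $U(\rho)=\rho^2(1+\varepsilon\chi(\rho))$. Then
\[
\frac{U''}{2nU/\rho-(n-1)U'}=\frac1\rho+\varepsilon k_\varepsilon(\rho),
\]
where $k_\varepsilon$ is supported in $\operatorname{supp}\chi$ and bounded in $C^1$ uniformly in $\varepsilon$. Define $F$ by
\[
F'(\rho)=\rho\exp\Big(-\varepsilon\int_\rho^1k_\varepsilon\Big),\qquad F(1)=\tfrac12 .
\]
The function $F(|y|)$ is quadratic near $0$, equals $|y|^2/2$ near $|y|=1$, and is within $C\varepsilon$ of $|y|^2/2$ in $C^3$. The spherical harmonic $Y=y_1y_3/|y|^2$ has eigenvalue $2n$. Hence, with $\rho=|y|$,
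\[
\operatorname{tr}\big((D^2F)^{-1}D^2(UY)\big)=\Big(\frac{U''}{F''}+\frac{(n-1)U'-2nU/\rho}{F'}\Big)Y=0 .
\]
Set
\begin{equation}\label{eq:pair}
\phi=\begin{cases}tF(|y|)&\text{in }Q,\\ \phi_0&\text{outside }Q,\end{cases}\qquad u=\big(1+\varepsilon\chi(|y|)\big)x_1x_3 .
\end{equation}
Then $\phi$ is smooth and convex, and $g=1+O(\varepsilon)$ in $Q$. In $Q$ we have $u=t\sqrt{E_0}\,UY$, so $Lu=0$ there by affine invariance. Outside $Q$ we have $u=x_1x_3$ and $\Phi^{13}=0$. Thus $Lu=0$ in all of $\Omega$.

Fix $\bar y$ with $\chi'(|\bar y|)\bar y_1\bar y_2\bar y_3\ne0$, and let $\bar x\in Q$ be the corresponding point. Since $D_{x_2}=\sqrt{E_0/t}\,D_{y_2}$ and $E_0\ge1$,
\begin{equation}\label{eq:size}
|D_2u(\bar x)|=c\,\varepsilon E_0\sqrt t,\qquad|Du|\le|x_1|+|x_3|+C\varepsilon E_0\sqrt t\,\mathbf 1_Q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a small $\varepsilon=\varepsilon(n)$. Choose $b$ satisfying \eqref{eq:b} with $b=\frac23$ on $[\log t+30,-33]$, and consider \eqref{eq:pair} as $t\to0$. Then $E_0$ is comparable to $t^{-2/3}$, so $\bar x\to0$, and $|u|\le C$. By \eqref{eq:size},
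\[
|Du(\bar x)|\ge ct^{-1/6},\qquad\|Du\|_{L^p(\Omega)}\le C+Ct^{-\frac16+\frac n{2p}} .
\]
This gives the first limit.

Moving $\bar y$ by a small fixed amount in the $y_2$ direction changes $u$ by at least $ct\sqrt{E_0}\ge ct^{2/3}$. It moves $\bar x$ by at most $C\sqrt{t/E_0}\le Ct^{5/6}$. This gives the second limit.

Finally, $\phi/t$ is a fixed smooth function of $y$ in $Q$. Hence $\beta(\bar x,s)\le\delta$ for $s\le ct$, and $N(\bar x,h)\le C\log(1/t)$. The last assertion follows.
\end{proof}

\subsection{Densities with a prescribed modulus}
Let $\omega$ be a modulus and let $A\ge1$. Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. For large $k$ take
\[
t=e^{-k},\qquad\varepsilon=\omega(t),\qquad b(\tau)=A\sum_{j=j_0}^k\omega(e^{-j})\,\varphi(\tau+j).
\]
Here $j_0=j_0(A,\omega)\ge4$ is so large that \eqref{eq:b} holds and \eqref{eq:detpsi} lies in $[\frac12,2]$. From now on constants may depend on $A$ and $\omega$, but not on $k$. By the monotonicity of $\omega$,
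\begin{equation}\label{eq:E0}
E_0\ge c\,e^{AJ(t)} .
\end{equation}

We check that the densities of $\phi_0$ and $\phi$ satisfy \eqref{eq:class} with $M$ independent of $k$. For $\tau\le0$ we have $E(\tau)\le e^{-\tau}$, so $a_2\ge e^\tau$ and $|D\tau|+|D\vartheta|\le Ce^{-\tau}$. Likewise $|D_xy|\le1/t$. By \eqref{eq:detpsi} and the $C^3$ bound for $F$, the function $g-1$ is a sum of smooth functions with disjoint supports. There is one for each $j$ and, in the case of $\phi$, one in $Q$. Each such function $\tilde g$ satisfies, for some $j$,
\[
|\tilde g|\le C\omega(e^{-j}),\qquad|D\tilde g|\le Ce^j\omega(e^{-j}).
\]
By the concavity of $\omega$, this implies $|\tilde g(x)-\tilde g(x')|\le C\omega(|x-x'|)$. At most two of these functions contribute to $g(x)-g(x')$, which proves the claim.

\begin{proof}[Proof of necessity in Theorem \ref{thm:moduli}(1)]
Let $n\ge2$ and let $J$ be unbounded. Use the potential $\phi_0$ with $A=1$, so that $E_0\to\infty$ by \eqref{eq:E0}. Take $u=\zeta(y)$, where $\zeta\in C_c^\infty(B_1)$ and $D_2\zeta(0)=1$. Then $f=Lu=t^{-1}\Delta\zeta(y)$ and $D_2u(0)=\sqrt{E_0/t}$. For fixed $R\ge1$ and $h=Rt$,
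\[
\Big(\fint_{S(0,h)}|Du|^p\Big)^{1/p}\le CR^{-\frac n{2p}}\sqrt{E_0/t},\qquad\I^{f,\alpha}_{\phi_0,q}(0,ch)\le C\sqrt{R/t}.
\]
So \eqref{eq:cui} with $\theta=1$ would give $1\le CR^{-n/(2p)}+C\sqrt{R/E_0}$. Letting $k\to\infty$ and then $R\to\infty$ gives a contradiction.

For \eqref{eq:lorentz}, multiply $u$ by $t^{1-n/(2s)}\le1$. The right side of \eqref{eq:lorentz} then stays bounded, while the left side is at least $c\sqrt{E_0}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:moduli}(2)]
Suppose first that $\omega(e^{-k})e^{AJ(e^{-k})/2}$ is bounded in $k$ for every $A\ge1$. By monotonicity, $\tau\mapsto e^{AJ(e^{-\tau})/2}$ then has bounded derivative on $[0,\infty)$. Hence $J(t)\le\frac2A\log\log(1/t)+C_A$ for small $t$ and every $A$, which is \eqref{eq:loglog}.

Thus, if \eqref{eq:loglog} fails, \eqref{eq:E0} provides $A$ such that $\varepsilon\sqrt{E_0}\to\infty$ along a subsequence. Consider the pair \eqref{eq:pair}, fix $R\ge1$, and let $h=Rt$. By Lemma \ref{lem:sections}(5), $S(\bar x,h)\subset\{\phi_0\le CRt\}$. On this set $|x_1|+|x_3|\le C\sqrt{RtE_0}$. By \eqref{eq:size},
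\[
\frac1{|Du(\bar x)|}\Big(\fint_{S(\bar x,h)}|Du|^p\Big)^{1/p}\le\frac{C\sqrt R}{\varepsilon\sqrt{E_0}}+CR^{-\frac n{2p}} .
\]
The right side tends to zero if we let $k\to\infty$ along the subsequence and then $R\to\infty$. Since $Lu=0$, the estimate \eqref{eq:natural} fails, even with the $L^p$ average.
\end{proof}

\end{document}
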